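\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sch}{\mathrm{S}}
\newcommand{\gt}{\widetilde{g}}

\title[Locally Conformally Flat Quasi--Einstein Manifolds: a Short Proof]{A Short Proof of the Structure Theorem for Locally Conformally Flat Quasi--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catino, Mantegazza, Mazzieri and Rimoldi on the local warped product structure of locally conformally flat quasi--Einstein manifolds. It consists of two substitutions in a single identity and needs no structure theory of Codazzi tensors.
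\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M^n,g)$, $n\geq 3$, is called \emph{quasi--Einstein} if
\begin{equation}\label{qe}
\Ric+\nabla^2 f-\mu\,df\otimes df=\lambda g
\end{equation}
for some smooth function $f$ and real constants $\mu$, $\lambda$. Einstein metrics ($f$ constant) and gradient Ricci solitons ($\mu=0$) are special cases. The Hessian in~\eqref{qe} can be absorbed by passing to the metric $\gt=e^{-\frac{2}{n-2}f}g$, whose Ricci tensor is (see~\cite[Theorem~1.159]{besse})
\begin{equation}\label{conf}
\Ric_{\gt}=\Ric_g+\nabla^2f+\tfrac{1}{n-2}\,df\otimes df+\tfrac{1}{n-2}\big(\Delta f-|\nabla f|^2\big)g\,.
\end{equation}

The locally conformally flat solutions of~\eqref{qe} were described by G.~Catino, C.~Mantegazza, L.~Mazzieri and M.~Rimoldi in~\cite{cmmr}. Solitons had been treated in~\cite{caochen,catman}, and related results are due to C.~He, P.~Petersen and W.~Wylie~\cite{hpw}. The proof in~\cite{cmmr} derives formulas for the derivatives of the Ricci and scalar curvatures, and uses them to compute the Cotton tensor of $g$ in adapted coordinates. M.~Brozos-V\'azquez, E.~Garc\'ia-R\'io and S.~Gavino-Fern\'andez~\cite{bgg} start from similar formulas and conclude by quoting theorems on twisted and warped products.

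A second approach, the closest to ours, uses the fact that the Schouten tensor of $\gt$ is a Codazzi tensor with at most two eigenvalues. It is sketched in a remark at the end of~\cite{cmmr} and developed by Catino in~\cite{catino}, through A.~Derdzi\'nski's results on the eigendistributions of such tensors~\cite[Proposition~16.11]{besse}. Two distinct eigenvalues do not by themselves force a warped product (see~\cite{merton,cmm}), and both arguments have a further input. The remark in~\cite{cmmr} imports from the first proof the constancy of $|\nabla f|$ on the level sets of $f$, while~\cite{catino} appeals to the Codazzi--Mainardi equation of these level sets.

\medskip

The Schouten tensor of a metric $g$ with scalar curvature $\mathrm{R}$ is
$$
\Sch=\tfrac{1}{n-2}\Big(\Ric-\tfrac{\mathrm{R}}{2(n-1)}\,g\Big)\,,
$$
and we use the same letter for the associated endomorphism. We need only the classical fact that a locally conformally flat metric in dimension $n\geq3$ has vanishing Cotton and Weyl tensors (see~\cite[Chapter~7]{lee}). The first condition is the Codazzi equation
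\begin{equation}\label{cod}
(\nabla_X\Sch)Y=(\nabla_Y\Sch)X\,,
\end{equation}
and the second gives the sectional curvatures as
\begin{equation}\label{sec}
\mathrm{K}(X,Y)=\Sch(X,X)+\Sch(Y,Y)\qquad\text{for $X,Y$ orthonormal.}
\end{equation}

We prove~\cite[Theorem~1.1]{cmmr} in the following form, where $g$ need not be complete.

\begin{teo}\label{main}
Suppose that $(M^n,g)$, $n\geq3$, is locally conformally flat and satisfies~\eqref{qe}.
\begin{enumerate}
\item[(i)] If $\mu=\frac{1}{2-n}$, then $\gt$ has constant sectional curvature on $M^n$. Thus $g$ is globally conformal to a space form.
\item[(ii)] If $\mu\neq\frac{1}{2-n}$, then each regular point of $f$ has a neighborhood on which
$$
g=dr^2+\varphi(r)^2g_\Sigma\,,\qquad f=f(r)\,,
$$
where $(\Sigma^{n-1},g_\Sigma)$ has constant sectional curvature.
\end{enumerate}
\end{teo}

As in~\cite{cmmr}, the space form in~(i) is $(M^n,\gt)$. It cannot be required to be complete, even when $g$ is (see Remark~\ref{complete}).

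\begin{rem}
The idea of applying~\eqref{cod} to $\gt$ comes from~\cite{cmmr,catino}. Reading off a Hessian from the Codazzi equation is an old device in the theory of subprojective spaces (see~\cite[\S1]{adati}), also used for perfect fluids~\cite{mmd}, and the integration to a warped product goes back to Brinkmann~\cite{brinkmann}. The simplification here comes from never passing to eigenvalues and unit eigenvectors. The rank one part of the Schouten tensor of $\gt$ is a \emph{constant} multiple of $df\otimes df$. When it is kept in this form, \eqref{cod} yields the single formula~\eqref{hess}, which shows at once that the level sets of $f$ are umbilical and that $|\nabla f|$ and the mean curvature are constant on them. The earlier proofs establish these three facts separately.
\end{rem}

\section{Proof of Theorem~\ref{main}}

\emph{Throughout the proof, the connection, gradients, inner products and curvatures are those of $\gt$.}

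\medskip

By~\eqref{qe} and~\eqref{conf}, the Ricci tensor of $\gt$ differs from $\big(\mu+\frac{1}{n-2}\big)df\otimes df$ by a function times $\gt$. Hence
\begin{equation}\label{sch}
\Sch=a\,\gt+c\,df\otimes df\,,\qquad c=\tfrac{1}{n-2}\big(\mu+\tfrac{1}{n-2}\big)\,,
\end{equation}
for a smooth function $a$, which we never need to compute. The constant $c$ is zero exactly in case~(i).

\begin{lemma}
For all tangent vectors $X,Y$ at a point of $M^n$,
\begin{equation}\label{key}
X(a)\,Y+c\,Y(f)\,\nabla_X\nabla f\;=\;Y(a)\,X+c\,X(f)\,\nabla_Y\nabla f\,.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{sch} gives
$$
(\nabla_X\Sch)Y=X(a)\,Y+c\,Y(f)\,\nabla_X\nabla f+c\,\nabla^2f(X,Y)\,\nabla f\,.
$$
The last term is symmetric in $X$ and $Y$. So is the left side, by~\eqref{cod}, since $\gt$ is locally conformally flat.
\end{proof}

\noindent\emph{Case}~(i). Here~\eqref{key} reads $X(a)Y=Y(a)X$. Taking $X,Y$ linearly independent shows that $da=0$. By~\eqref{sec}, $\gt$ has constant curvature $2a$.

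\medskip

\noindent\emph{Case}~(ii). Let $p$ be a regular point of $f$, let $t_0=f(p)$, and let $\Sigma$ be a small connected neighborhood of $p$ in $\{f=t_0\}$. The flow of $T=\nabla f/|\nabla f|^2$ identifies a neighborhood of $p$ with $I\times\Sigma$, for an interval $I\ni t_0$, in such a way that
$$
f=t\,,\qquad T=\partial_t\,,\qquad \gt=|\nabla f|^{-2}dt^2+g_t\,,
$$
where $g_t$ is the metric induced by $\gt$ on the slice $\{t\}\times\Sigma$.

First take $X,Y$ in~\eqref{key} tangent to a slice and linearly independent, as we may since $n\geq3$. Again $X(a)Y=Y(a)X$, so $X(a)=0$, that is, $a=a(t)$. Next keep $X$ tangent to a slice and take $Y=T$. Since $X(a)=X(f)=0$ and $T(f)=1$, we obtain
\begin{equation}\label{hess}
\nabla_X\nabla f=\psi(t)\,X\,,\qquad\text{where }\psi=a'/c\,.
\end{equation}
In particular $X|\nabla f|^2=2\psi\,X(f)=0$. Thus $|\nabla f|=w(t)$ for a positive function $w$, and $\nabla_XT=\psi w^{-2}X$.

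Vector fields $X,Y$ on $\Sigma$, lifted to $I\times\Sigma$, commute with $T$. Therefore
$$
\partial_t\,g_t(X,Y)=\langle\nabla_XT,Y\rangle+\langle X,\nabla_YT\rangle=2\psi w^{-2}\,g_t(X,Y)\,,
$$
so that $g_t=\rho(t)^2g_\Sigma$, with $g_\Sigma=g_{t_0}$ and $\rho(t)=\exp\int_{t_0}^t\psi w^{-2}$. Hence
$$
g=e^{\frac{2t}{n-2}}\big(w(t)^{-2}dt^2+\rho(t)^2g_\Sigma\big)=dr^2+\varphi(r)^2g_\Sigma\,,
$$
where $dr=e^{\frac{t}{n-2}}w^{-1}dt$ and $\varphi=e^{\frac{t}{n-2}}\rho$.

Finally, by~\eqref{sec} and~\eqref{sch}, every $2$--plane tangent to $\Sigma$ has sectional curvature $2a(t_0)$ in $(M^n,\gt)$. By~\eqref{hess}, all the principal curvatures of $\Sigma$ equal $\psi(t_0)/w(t_0)$. The Gauss equation then shows that $g_\Sigma$ has the constant curvature $2a(t_0)+\psi(t_0)^2/w(t_0)^2$.
\qed

\begin{rem}
The constancy of $\lambda$ played no role, because $\lambda$ is absorbed in $a$. Theorem~\ref{main} therefore holds, with the same proof, when $\lambda$ is any smooth function. This covers gradient Ricci almost solitons (compare~\cite{catino}).
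\end{rem}

\begin{rem}\label{complete}
In case~(i), a complete $g$ need not be conformal to any complete metric of constant curvature. Let $\delta$ be the Euclidean metric on $M^n=\RR^n\setminus\{0\}$, and set
$$
u=|x|^{2-n}\,,\qquad g=e^{2u}\delta\,,\qquad f=(n-2)u\,.
$$
Then $\gt=\delta$ and $\Delta_gf-|df|_g^2=e^{-2u}\Delta_\delta f=0$. So~\eqref{conf} gives~\eqref{qe} with $\mu=\frac{1}{2-n}$ and $\lambda=0$. The metric $g$ is complete, since $g\geq\delta$ and $\int_0^1\exp(s^{2-n})\,ds=\infty$. However, $M^n$ is simply connected and diffeomorphic to neither $\RR^n$ nor $\mathbb{S}^n$, so it carries no complete metric of constant curvature.
\end{rem}

\end{document}
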